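\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator{\Div}{div}
\def\bR{\mathbb{R}}
\def\cV{\mathcal{V}}
\def\oV{\mathring{\mathcal{V}}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cB{\mathcal{B}}
\def\fA{\mathfrak{A}}
\def\bS{\mathbf{S}}
\def\ff{\mathbf{f}}

\begin{document}
\title[Time fractional $p$-Laplace systems]{$L_q$-estimates for time fractional $p$-Laplace systems with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Calder\'on--Zygmund gradient estimates for $p$-Laplace systems with a Caputo derivative of order $\alpha\in(0,1)$. For the Cauchy--Dirichlet problem they hold for all $1<p\le q<\infty$ and are linear in the data. The coefficient may be arbitrarily rough in time and has small mean oscillation in space. Interior regularity, by contrast, holds if and only if $p\le 2/(1-\alpha)$.
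\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $p$-Laplace system with memory
\begin{equation}\label{intro}
\partial_t^\alpha u-\Div\big(a(t,x)|Du|^{p-2}Du\big)=-\Div\big(|F|^{p-2}F\big)
\end{equation}
in $\Omega_T=(0,T)\times\Omega$. Here $\Omega\subset\bR^d$, the unknown takes values in $\bR^m$, and $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1)$. The energy method gives $Du\in L_p$ when $F\in L_p$. The Calder\'on--Zygmund problem asks whether $F\in L_q$ implies $Du\in L_q$ for $q>p$. We answer this question for all $\alpha$, $p$, and $q$. With zero initial and boundary values in a bounded $C^1$ domain, we show that
$$
\|Du\|_{L_q(\Omega_T)}\le N\|F\|_{L_q(\Omega_T)},\qquad 1<p\le q<\infty,
$$
where $N$ does not depend on $T$. Without a boundary condition, the implication holds in the interior of $\Omega$ when $p\le2/(1-\alpha)$. For larger $p$ it fails for every $q>p$, even if $a=1$ and $F=0$.

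The scalar coefficient $a$ lies between two positive constants. Nothing beyond measurability is required in $t$. In $x$ we require small mean oscillation on small balls; see Assumption \ref{bmo}.

For stationary systems, estimates of this kind go back to Iwaniec \cite{Iw} and DiBenedetto and Manfredi \cite{DM}. With $u_t$ in place of $\partial_t^\alpha u$ and $p>2d/(d+2)$, Kinnunen and Lewis \cite{KL} treated $q$ close to $p$, and Acerbi and Mingione \cite{AM} treated all $q>p$. Coefficients measurable in time and global estimates are studied in \cite{DMS,BOR,Bo}. Recent work includes \cite{AnM} on non-divergence data and \cite{BDGL} on small values of $p$. That theory has no upper restriction on $p$. The threshold $2/(1-\alpha)$, which is the Sobolev exponent of $H^{\alpha/2}(\bR)$, is an effect of the memory.

For time fractional equations, the $L_q$-theory has been a linear one. Kim, Kim, and Lim \cite{KKL} allowed coefficients piecewise continuous in time. Dong and Kim \cite{DK19} removed all regularity in time, and they treated divergence form equations in \cite{DK20,DK21}. See also \cite{Za} for H\"older estimates and \cite{CR} for estimates in Zygmund spaces. For $p\ne2$, the known results concern existence \cite{LRS,Ak}, boundedness \cite{VZ10}, and decay \cite{VZ15}. We know of no earlier Calder\'on--Zygmund estimate for \eqref{intro} with $p\neq2$, even for $a=1$ and $q$ close to $p$.

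Our proof rests on the main idea of \cite{DK19}. A solution of the homogeneous equation in a cylinder is still driven by its past, so its derivatives gain only a finite amount of integrability. Dong and Kim showed that such a gain suffices for a level set argument in the manner of Caffarelli and Peral \cite{CP}, once the past is controlled by the strong maximal function. (For local equations, a finite gain is also used in \cite{Sh}.) They then climb from $L_2$ to every exponent by iteration.

For \eqref{intro} we cannot climb in this way. The difference of two solutions is controlled only in the energy norm, and our counterexample shows that there may be no gain at all at the energy exponent. We therefore start at a large exponent. There an embedding theorem and the maximum principle make the comparison function bounded. A bounded solution gains at least one unit of integrability over its past, whatever $p$ is. This follows from an integration by parts familiar from the local theory \cite{Ch,DiB}. We run the level set argument on DiBenedetto's intrinsic cylinders \cite{DiB}, whose shape depends on the level. The strong maximal function controls all these shapes at once. Finally, we descend to smaller exponents by truncating the data, in the spirit of nonlinear interpolation \cite{Ta}.

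Section \ref{s2} contains the statements. Energy inequalities are proved in Section \ref{s3}, and the gain of integrability in Section \ref{s4}. Section \ref{s5} is devoted to level sets. The global and interior theorems are proved in Sections \ref{s6} and \ref{s7}. The Appendix supplies an embedding and a covering lemma.

\section{Notation and main results}\label{s2}

Unknowns and data are always extended by zero before the initial time. We set
$$
I^\beta f(t)=\frac1{\Gamma(\beta)}\int_{-\infty}^t(t-s)^{\beta-1}f(s)\,ds,\qquad \partial_t^\alpha=\partial_tI^{1-\alpha}.
$$
An equation in $\Omega_T$ is understood in the sense of distributions in $(-\infty,T)\times\Omega$. This encodes the zero initial condition.

We write $B_\rho=B_\rho(0)$, $Q_1=(-1,0)\times B_1$, $\ell'=\ell/(\ell-1)$, and
$$
P(\xi)=|\xi|^{p-2}\xi,\qquad p_0=\min\{p,2\},\qquad p_1=\max\{p,2\}.
$$
The coefficient $a:\bR\times\bR^d\to[\delta,\delta^{-1}]$ is measurable, and $\delta\in(0,1)$ is fixed.

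\begin{assumption}[$\gamma_0$]\label{bmo}
For some $R_0\in(0,1]$, all $t$, and all balls $B$ of radius at most $R_0$,
$$
\fint_B\Big|a(t,x)-\fint_Ba(t,y)\,dy\Big|\,dx\le\gamma_0 .
$$
\end{assumption}

We study the slightly more general system
\begin{equation}\label{main}
\partial_t^\alpha u=\Div\big(aP(Du+H)-P(F)\big).
\end{equation}
Subtracting a nonzero initial value $u_0$ from a solution of \eqref{intro} leads to \eqref{main} with $H=Du_0$. The energy spaces $\cV_p$ and $\oV_p$ are defined in Section \ref{s3}.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,1)$ and $1<p\le q<\infty$. There is $\gamma_0=\gamma_0(d,m,\delta,\alpha,p,q)>0$ for which Assumption \ref{bmo} $(\gamma_0)$ implies the following. If $\Omega$ is a bounded $C^1$ domain, $T\in(0,\infty)$, and $F,H\in L_q(\Omega_T)$, then \eqref{main} has a unique solution $u\in\oV_p(\Omega_T)$, and
\begin{equation}\label{est}
\|Du\|_{L_q(\Omega_T)}\le N\big\||F|+|H|\big\|_{L_q(\Omega_T)},
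\end{equation}
where $N=N(d,m,\delta,\alpha,p,q,R_0,\Omega)$.
\end{theorem}

The second theorem concerns solutions with no prescribed lateral values.

\begin{theorem}\label{thm2}
Let $\alpha,p,q,\gamma_0,\Omega,T$ be as in Theorem \ref{thm1}, with $q>p$.

\emph{(i)} Suppose that $p\le2/(1-\alpha)$ and that Assumption \ref{bmo} $(\gamma_0)$ holds. If $u\in\cV_p(\Omega_T)$ solves \eqref{intro} with $F\in L_q(\Omega_T)$, then $Du\in L_q((0,T)\times\Omega')$ for every $\Omega'\Subset\Omega$.

\emph{(ii)} Suppose that $p>2/(1-\alpha)$. Then \eqref{intro} with $a=1$ and $F=0$ has a solution $u\in\cV_p(\Omega_T)$ such that $|Du|^q$ is not integrable near any point of $\{T/2\}\times\Omega$.
\end{theorem}

\section{Function spaces and energy inequalities}\label{s3}

Let $\Omega$ be a bounded Lipschitz domain and $\ell\in(1,\infty)$. We put
$$
\cV_\ell(\Omega_T)=L_\ell(0,T;W^1_\ell(\Omega))\cap L_2(\Omega_T),
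$$
and let $\oV_\ell(\Omega_T)$ be the subspace of functions with zero lateral trace. Other time intervals are treated in the same way. We also use
$$
\cM^-Y(t)=\sup_{\tau>0}\fint_{t-\tau}^t|Y(s)|\,ds .
$$
For functions Lipschitz in $t$, with $c_\alpha=\alpha/\Gamma(1-\alpha)$, we have
\begin{equation}\label{march}
\partial_t^\alpha z(t)=c_\alpha\int_{-\infty}^t\frac{z(t)-z(s)}{(t-s)^{1+\alpha}}\,ds .
\end{equation}
The next lemma is a form of the well-known convexity inequality for $\partial_t^\alpha$; compare \cite{VZ10,Za}.

\begin{lemma}\label{energy}
Let $z\in\cV_\ell(\Omega_T)$ satisfy $\partial_t^\alpha z=\Div\bS+f$, where $\bS\in L_{\ell'}$ and $f\in L_2$. Let $\Psi\ge0$ be convex, with $\Psi(0)=0$ and Lipschitz gradient $\Psi'$. Suppose either that $0\le\zeta\in C_0^1(\Omega)$, or that $\zeta=1$ and the lateral trace of $z$ takes values in $\{\Psi=0\}$. Set
$$
Y(t)=\int_\Omega\zeta\Psi(z)\,dx,\qquad E(t)=\int_\Omega\big(\bS\cdot D(\zeta\Psi'(z))-\zeta f\cdot\Psi'(z)\big)\,dx .
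$$

\emph{(a)} We have $\partial_t^\alpha Y+E\le0$ in distributions, and $Y+I^\alpha E\le0$ a.e.

\emph{(b)} For all $t_0<t_1\le T$,
$$
\int_{t_0}^{t_1}E\,dt\le N(t_1-t_0)^{1-\alpha}\cM^-Y(t_0).
$$
In particular, $\int_0^{t_1}E\,dt\le0$.

\emph{(c)} If $\Psi=\psi^2/2$ with $\psi\ge0$ convex, then $\|Y\|_{L_{1/(1-\alpha)}(0,T)}\le-N(\alpha)\int_0^TE\,dt$.
\end{lemma}

\begin{proof}
Mollify $z$, $\bS$, and $f$ in time with a nonnegative kernel $\eta_\varepsilon$ supported in $(0,\varepsilon)$. The equation is preserved. So is the condition on the trace, because $\{\Psi=0\}$ is convex and contains $0$. Let $z_\varepsilon$, $Y_\varepsilon$, $E_\varepsilon$ be the corresponding quantities. Then $Y_\varepsilon\to Y$ in $L_1$. Since $D(\zeta\Psi'(z_\varepsilon))$ converges weakly in $L_\ell$, we also have $E_\varepsilon\to E$ weakly in $L_1$.

By \eqref{march} and convexity, $\Psi'(z_\varepsilon)\cdot\partial_t^\alpha z_\varepsilon\ge\partial_t^\alpha\Psi(z_\varepsilon)$. Testing with $\zeta\Psi'(z_\varepsilon)$ gives $\partial_t^\alpha Y_\varepsilon+E_\varepsilon\le0$, and hence $Y_\varepsilon+I^\alpha E_\varepsilon\le0$. This proves (a).

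Integrating and using $Y_\varepsilon\ge0$, we get
$$
\int_{t_0}^{t_1}E_\varepsilon\,dt\le\frac1{\Gamma(1-\alpha)}\int_0^\infty\big(s^{-\alpha}-(s+t_1-t_0)^{-\alpha}\big)Y_\varepsilon(t_0-s)\,ds .
$$
The kernel decreases in $s$ and has integral $(t_1-t_0)^{1-\alpha}/(1-\alpha)$. Jensen's inequality gives $Y_\varepsilon\le\eta_\varepsilon*Y$, so $\cM^-Y_\varepsilon(t_0)\le N\cM^-Y(t_0)$. This proves (b).

In case (c), \eqref{march} gives $\Psi'(z_\varepsilon)\cdot\partial_t^\alpha z_\varepsilon\ge\psi(z_\varepsilon)\partial_t^\alpha\psi(z_\varepsilon)$. Put $\phi=1_{t<T}\zeta^{1/2}\partial_t^\alpha\psi(z_\varepsilon)$. By Plancherel's theorem,
$$
-\int_0^TE_\varepsilon\,dt\ge\int_{\bR\times\Omega}\phi\,I^\alpha\phi=\cos(\pi\alpha/2)\,\|I^{\alpha/2}\phi\|^2_{L_2(\bR\times\Omega)} .
$$
Now $I^{\alpha/2}$ maps $L_2(\bR)$ into $L_{2/(1-\alpha)}(\bR)$ by \cite{HL}, and $I^\alpha\phi=\zeta^{1/2}\psi(z_\varepsilon)$ for $t<T$. Fatou's lemma yields (c).
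\end{proof}

We recall the standard inequality
\begin{equation}\label{mono}
(P(\xi)-P(\eta))\cdot(\xi-\eta)\ge N^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{equation}

\begin{lemma}\label{stab}
For $H\in L_p$ and $\ff\in L_{p'}$, the system $\partial_t^\alpha u=\Div(aP(Du+H)-\ff)$ has at most one solution in $\oV_p(\Omega_T)$, and
$$
\|Du\|_{L_p}^p+T^{-\alpha}\|u\|_{L_2}^2\le N(\delta,\alpha,p)\big(\|H\|_{L_p}^p+\|\ff\|_{L_{p'}}^{p'}\big).
$$
If $u_n$ are solutions with data $(H_n,\ff_n)\to(H,\ff)$ in $L_p\times L_{p'}$, then $u_n$ converges in $\cV_p$ to a solution with data $(H,\ff)$.
\end{lemma}

\begin{proof}
Use Lemma \ref{energy} with $\Psi(z)=|z|^2/2$ and $\zeta=1$. The estimate follows from (a), (b), and Young's inequality. Put $\xi_n=Du_n+H_n$. Part (b) for $u_n-u_k$ shows that $\int(P(\xi_n)-P(\xi_k))\cdot(\xi_n-\xi_k)\to0$. By \eqref{mono}, and H\"older's inequality if $p<2$, the sequence $\xi_n$ is Cauchy in $L_p$. Part (a) then shows that $u_n$ is Cauchy in $L_2$. The same argument gives uniqueness.
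\end{proof}

\section{Auxiliary results}\label{s4}

We work with a scale invariant class of regularizations of $P$. Let $\fA$ consist of the maps $A(\xi)=\omega(|\xi|)\xi$, where $\omega$ is positive and Lipschitz on $[0,\infty)$, is constant near $0$ and near $\infty$, and satisfies
$$
p_0-2\le s\omega'(s)/\omega(s)\le p_1-2\quad\text{a.e.}
$$
The class contains the linear maps $c\xi$ with $c>0$. Constants denoted by $N$ never depend on the choice of $A\in\fA$. Put
$$
\varphi(s)=\omega(s)s^2,\qquad \cD(\xi,\eta)=(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge0.
$$
The eigenvalues of $A'(\xi)$ lie between $(p_0-1)\omega(|\xi|)$ and $(p_1-1)\omega(|\xi|)$. Thus $A$ is Lipschitz and strongly monotone, with constants depending on $A$. For $\lambda\ge1$ we have
\begin{gather}
\lambda^{p_0-1}|A(\xi)|\le|A(\lambda\xi)|\le\lambda^{p_1-1}|A(\xi)|,\label{A1}\\
|A(\xi+\eta)-A(\xi)|\le N\omega(|\xi|)|\eta|,\quad \cD(\xi,\eta)\ge N^{-1}\varphi(|\xi|)\quad\text{if }|\xi|\ge2|\eta|,\label{A2}\\
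\omega(s)st\le\min\big\{\lambda^{-1}\varphi(s)+\lambda^{p_1-1}\varphi(t),\ \lambda\varphi(s)+\lambda^{1-p_0}\varphi(t)\big\}.\label{A3}
\end{gather}
The second part of \eqref{A2} follows from $\cD(\xi,\eta)\ge(|A(\xi)|-|A(\eta)|)(|\xi|-|\eta|)$. For \eqref{A3}, compare $t$ with $s/\lambda$ and with $\lambda s$.

\begin{lemma}\label{solv}
Let $\Omega$ be a bounded $C^1$ domain.

\emph{(a)} For $q\in[2,\infty)$, $c>0$, and $\ff\in L_q(\Omega_T)$, the system $\partial_t^\alpha z=c\Div(Dz-\ff)$ has a unique solution in $\oV_q(\Omega_T)$.

\emph{(b)} For $A\in\fA$ and $H,\ff\in L_2(\Omega_T)$, the system $\partial_t^\alpha z=\Div(aA(Dz+H)-\ff)$ has a unique solution in $\oV_2(\Omega_T)$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{energy}. Existence in (a) is a combination of known results. Let $L=-c\Delta$ be the Dirichlet Laplacian in $L_q(\Omega)$. It is invertible and $-L$ generates a positive contraction semigroup, so $L$ has bounded imaginary powers of angle at most $\pi/2$ \cite{CW}. The corresponding angle of $\partial_t^\alpha$ is $\alpha\pi/2$. Since the sum is less than $\pi$, the Dore--Venni theorem \cite{DV} shows that $\partial_t^\alpha+L$, defined on the intersection of the two domains, is invertible in $L_q(\Omega_T)$. In a $C^1$ domain, $L^{1/2}:\mathring W^1_\ell\to L_\ell$ is an isomorphism for all $\ell\in(1,\infty)$ \cite[Section 7]{JK}. By duality, so is $L^{1/2}:L_q\to W^{-1}_q$. Conjugating by $L^{1/2}$ gives (a).

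By Lemma \ref{energy} (b), the solution in (a) satisfies $\|Dz\|_{L_2}\le\|\ff\|_{L_2}$. For large $c$, the map $\xi\mapsto\xi-c^{-1}(aA(\xi+H)-\ff)$ is a strict contraction, uniformly in $(t,x)$. The contraction principle gives (b).
\end{proof}

The next lemma provides the finite gain of integrability over the past.

\begin{lemma}\label{gain}
Let $A\in\fA$ with $\omega(1)=1$, $r\ge3$, and $S<-2<t_0<-1$. Let $v\in\cV_2((S,0)\times B_2)$ satisfy $\partial_t^\alpha v=\Div\bS$ with $\bS\in L_2$. Suppose that for a.e. $t\in(t_0,0)$
$$
\bS=\bar a(t)A(Dv),\qquad \delta\le\bar a(t)\le\delta^{-1},\qquad \operatorname*{osc}_{B_2}v(t,\cdot)\le K,
$$
and that $\cM^-\big(\int_{B_2}|Dv|^r\,dx\big)(t_0)\le K$. Then
$$
\int_{Q_1}|Dv|^r\varphi(|Dv|)\le N(d,m,\delta,\alpha,p,r,K).
$$
\end{lemma}

\begin{proof}
Unmarked integrals are over $(t_0,0)\times B_2$. Let $D^hv$ be the vector of difference quotients of $v$ in the coordinate directions. Apply Lemma \ref{energy} (b) to $D^hv$, with a spatial cutoff and quadratic $\Psi$. Since $A$ is Lipschitz and strongly monotone, we obtain $D^2v\in L_2((t_0,0)\times B_\rho)$ for all $\rho<2$. The bound on the oscillation and the Gagliardo--Nirenberg inequality then give $Dv\in L_4((t_0,0)\times B_\rho)$.

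Take $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Set $M=r+p_1$, $w=|Dv|$, and $g(s)=\min\{s,L\}^{r-2}$, where $L\ge1$. Below, $g$ and $\omega$ are evaluated at $w$. The integrals
$$
J=\int\zeta^Mg\omega|D^2v|^2,\qquad X=\int\zeta^Mg\omega w^4,\qquad Z=\int\zeta^{M-2}g\omega w^2
$$
are finite.

Apply Lemma \ref{energy} (b) to $D^hv$ again, now with the cutoff $\zeta^M$ and $\Psi'(\xi)=g(|\xi|)\xi$. Since $\Psi(\xi)\le|\xi|^r$, the right-hand side is at most $NK$. As $h\to0$, on $(t_0,0)\times\operatorname{supp}\zeta$ the fluxes converge strongly in $L_2$ and the gradients of the test functions converge weakly. Hence
\begin{equation}\label{diff}
\int\bar a\,D_k(\omega D_iv)\cdot D_i(\zeta^MgD_kv)\le N .
\end{equation}
Using $D_iv\cdot D_{ik}v=wD_kw$, $|Dw|\le|D^2v|$, and $w\omega'\ge(p_0-2)\omega$, we find
\begin{align*}
D_k(\omega D_iv)\cdot D_i(gD_kv)&=g\big(\omega|D^2v|^2+w\omega'|Dw|^2\big)\\
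&\quad+g'\Big(\omega w|Dw|^2+\omega'\Big|\sum_kD_kwD_kv\Big|^2\Big)\\
&\ge(p_0-1)g\omega|D^2v|^2 .
\end{align*}
The term in \eqref{diff} containing $D\zeta$ is bounded by $NJ^{1/2}Z^{1/2}$. Thus $J\le N(Z+1)$.

Next put $y=v-\fint_{B_2}v\,dx$, so that $|y|\le K$. Integration by parts gives
\begin{align*}
X&=-\int y\cdot\Div\big(\zeta^Mg\omega w^2Dv\big)\\
&\le N\int\big(\zeta^Mg\omega w^2|D^2v|+\zeta^{M-1}g\omega w^3\big)\le NX^{1/2}(J+Z)^{1/2}.
\end{align*}
Therefore $X\le N(Z+1)$. On the set $\{\zeta w\le\lambda\}$, the integrand of $Z$ is at most $\zeta^{M-2}(1+w)^{M-2}\le(1+\lambda)^{M-2}$. Hence $Z\le\lambda^{-2}X+N(1+\lambda)^{M-2}$. Choosing $\lambda$ large gives $X\le N$, and we let $L\to\infty$.
\end{proof}

\section{Level set arguments}\label{s5}

Throughout this section
\begin{equation}\label{qstar}
q\ge q_*:=1+(p_1-1)\max\{d+2/\alpha,\,2p_0'\},\qquad r=q-\tfrac12,\qquad\beta=\frac1{2p_0'} .
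\end{equation}
Thus $\sigma:=r/(p_1-1)$ exceeds both $d+2/\alpha$ and $2p_0'\ge4$. The constants $N$ depend only on $d,m,\delta,\alpha,p,q$.

Let $A\in\fA$ and $\gamma\in(0,\delta/2]$. We say that $u\in\cV_q$ is a \emph{$\gamma$-solution with datum} $G\in L_q$, $G\ge0$, in a cylinder with base $B$ if
\begin{equation}\label{struct}
\partial_t^\alpha u=\Div\bS,\qquad|\bS-aA(Du)|\le\gamma|A(Du)|+\omega(G)G,
\end{equation}
and, for all $t$, the mean oscillation of $a(t,\cdot)$ over every ball in $B$ is at most $\gamma$.

\begin{proposition}\label{dens}
Let $\omega(1)=1$, and let $u$ be a $\gamma$-solution in $(S,0)\times B_4$. Suppose that for all $\tau\ge1$
\begin{equation}\label{hyp}
\fint_{-\tau}^0\fint_{B_4}|Du|^r\le1,\qquad\fint_{-\tau}^0\fint_{B_4}G^r\le\gamma^r .
\end{equation}
Then for all $\kappa\ge2$
$$
|Q_1\cap\{|Du|>\kappa\}|\le N(\kappa^{-r-1}+\gamma^\beta).
$$
\end{proposition}

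\begin{proof}
By the zero extension we may assume $S<-4$. Put $k(t)=\|Du(t,\cdot)\|_{L_r(B_4)}$. By \eqref{hyp} and the weak type $(1,1)$ inequality, there is $t_0\in(-2,-1)$ with $\cM^-(k^r)(t_0)\le N$. By \eqref{A1}, the norms of $A(Du)$ and $\bS$ in $L_\sigma((-4,0)\times B_4)$ are at most $N$.

Let $\bar a(t)=\fint_{B_2}a\,dx$. Lemma \ref{solv} (b) gives $z\in\oV_2((t_0,0)\times B_2)$ with
$$
\partial_t^\alpha z=\Div\big(1_{t>t_0}(\bar aA(Du+Dz)-\bS)\big).
$$
Set $v=u+z$. Then $v=u$ for $t<t_0$, and the flux of $v$ equals $\bar aA(Dv)$ for $t>t_0$.

\emph{Step 1: $v$ has bounded oscillation.}
Take $\chi\in C_0^\infty(B_1)$ with unit integral, and let $\bar u(t)=\int u\chi\,dx$. Then $\partial_t^\alpha\bar u=-\int\bS D\chi\,dx$. Since $r>d$, we have $|u-\bar u|\le Nk(t)$ in $B_4$.

Let $\vartheta(t)\in[0,1]$ be smooth, with $\vartheta=0$ for $t\le-4$ and $\vartheta=1$ for $t\ge-3$. Put $U=\vartheta(u-\bar u)$. By \eqref{march} and mollification, as in \cite[Lemma 3.6]{DK19}, we have $\partial_t^\alpha U=\Div(\vartheta\bS)+f$, where
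$$
f=\vartheta\int\bS D\chi\,dx+c_\alpha\int_{-\infty}^t\frac{\vartheta(t)-\vartheta(s)}{(t-s)^{1+\alpha}}(u-\bar u)(s,x)\,ds .
$$
Consequently
$$
|f(t,x)|\le f^*(t):=N\|\bS(t,\cdot)\|_{L_1(B_1)}+N\int_0^\infty\min\{s^{-\alpha},s^{-1-\alpha}\}k(t-s)\,ds .
$$
We estimate the part $s<1$ by Minkowski's inequality. For $t\in(-4,0)$, the part $2^j\le s<2^{j+1}$, $j\ge0$, is at most $N2^{-j\alpha}$ by \eqref{hyp}. Hence $\|f^*\|_{L_\sigma(-4,0)}\le N$. Lemma \ref{embed} now gives $|U|\le N_0$ in $(-4,0)\times B_2$.

Let $b=I^\alpha(1_{t>t_0}f^*)$. Since $\alpha\sigma>1$, we have $0\le b\le N$. Apply Lemma \ref{energy} (a) in $B_2$ to the scalar function $y=\pm(U^i+z^i)-b$, with $\zeta=1$ and $\Psi(y)=(y-N_0)_+^2/2$. We have $y\le N_0$ on the lateral boundary and for $t<t_0$. Thus $E=0$ for $t<t_0$, while for $t>t_0$
$$
E=\int_{B_2}\Big(\bar a\,\omega(|Dv|)\,|D(y-N_0)_+|^2+(f^*\mp f^i)(y-N_0)_+\Big)dx\ge0 .
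$$
It follows that $y\le N_0$. Hence $|v-\bar u|=|U+z|\le N$ in $(t_0,0)\times B_2$.

Lemma \ref{gain} therefore applies. Since $\varphi(s)\ge s$ for $s\ge1$, it gives
\begin{equation}\label{vpart}
|Q_1\cap\{|Dv|>\kappa/2\}|\le N\kappa^{-r-1}.
\end{equation}

\emph{Step 2: comparison.}
Norms and integrals are now over $(t_0,0)\times B_2$. The error $\mathbf R=\bS-\bar aA(Du)$ satisfies
$$
|\mathbf R|\le(\gamma+|a-\bar a|)|A(Du)|+G^{p_0-1}+G^{p_1-1}.
$$
Since $\|a-\bar a\|_{L_{2p_0'}}\le N\gamma^\beta$ and $\sigma>2p_0'$, we get $\|\mathbf R\|_{L_{p_0'}}\le N\gamma^\beta$.

Write $\cD=\cD(Dv,Du)$. By \eqref{A2}, $|Dz|^{p_0}\le N(\cD+1+|Du|^{p_0})$. Lemma \ref{energy} (b) for $z$ gives
$$
\delta\int\cD\le\int\mathbf R\cdot Dz\le N\gamma^\beta\Big(1+\int\cD\Big)^{1/p_0}.
$$
As $p_0>1$, this implies $\int\cD\le N\gamma^\beta$. By \eqref{A2} again, $\cD\ge N^{-1}$ wherever $|Du|>\kappa$ and $|Dv|\le\kappa/2$. Together with \eqref{vpart}, this proves the proposition.
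\end{proof}

On the largest cylinders we use instead the following bound, which requires no information on $Du$.

\begin{lemma}\label{cacc}
Let $\omega(1)=1$, and let $u$ be a $\gamma$-solution in $(S,0)\times B_4$. If $\fint_{-\tau}^0\fint_{B_4}(G+|u|)^r\le\gamma^r$ for all $\tau\ge1$, then $|Q_1\cap\{|Du|>1\}|\le N\gamma$.
\end{lemma}

\begin{proof}
As above, choose $t_0\in(-2,-1)$ with $\cM^-(\int_{B_4}|u|^2dx)(t_0)\le N\gamma^2$. Let $\zeta$ be as in Lemma \ref{gain}. Use Lemma \ref{energy} (b) with quadratic $\Psi$ and the cutoff $\zeta^{p_1}$. By \eqref{A3} with $\lambda/\zeta$ in place of $\lambda$,
$$
\zeta^{p_1-1}|A(Du)||u|\le\lambda^{-1}\zeta^{p_1}\varphi(|Du|)+\lambda^{p_1-1}\varphi(|u|).
$$
The terms containing $G$ are also handled by \eqref{A3}. Since $\gamma\le\delta/2$, we obtain
$$
\int_{Q_1}\varphi(|Du|)\le N\gamma^2+N\int_{-2}^0\int_{B_2}\big(\varphi(G)+\varphi(|u|)\big)\le N\gamma .\qedhere
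$$
\end{proof}

We shall twice use a standard iteration lemma \cite[Lemma 6.1]{Gi}. Suppose that $\Phi\ge0$ is bounded and
\begin{equation}\label{iter}
\Phi(R_1)\le\tfrac12\Phi(R_2)+K_1+K_2(R_2-R_1)^{-\nu}
\end{equation}
whenever $R'\le R_1<R_2\le R$. Then $\Phi(R')\le N(\nu)\big(K_1+K_2(R-R')^{-\nu}\big)$. We write $\|\cdot\|_{q,\rho}$ for the norm of $L_q((0,T)\times B_\rho)$.

\begin{proposition}\label{local}
There is $\gamma=\gamma(d,m,\delta,\alpha,p,q)>0$ such that, for $0<R'<R\le1$, every $\gamma$-solution in $(0,T)\times B_R$ satisfies
$$
\|Du\|_{q,R'}\le N\|G\|_{q,R}+N(R-R')^{-1-d/2}\|u\|_{L_q(0,T;L_2(B_R))}.
$$
\end{proposition}

\begin{proof}
Fix $R'\le R_1<R_2\le R$ and put $\rho_0=(R_2-R_1)/4$. Let $\mathcal{SM}g(X)$ be the supremum of the averages of $|g|1_{(0,T)\times B_{R_2}}$ over all products of an interval and a ball that contain $X$. This strong maximal operator is bounded in $L_{q/r}$. For $s>0$ and $\kappa\ge2$ define
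\begin{gather*}
\mathcal A(s)=\{|Du|>\kappa s\}\cap((0,T)\times B_{R_1}),\qquad\cB_1(s)=\{\mathcal{SM}|Du|^r>s^r\},\\
\cB_2(s)=\{\mathcal{SM}(G+|u|/\rho_0)^r>(\gamma s)^r\}.
\end{gather*}
Let $C_\rho(X)$ be the cylinders of Lemma \ref{ink} with $\lambda=1/\omega(s)$.

Take $X=(t,x)\in\mathcal A(s)$ and $\rho\le\rho_0$. Put $\tau=(\rho^2/\omega(s))^{1/\alpha}$ and $t_1=\min\{t+\tau/2,T\}$. Then $C_\rho(X)$ is contained in $(t_1-\tau,t_1)\times B_\rho(x)$ and fills at least half of it. The function
$$
\tilde u(t',x')=(s\rho)^{-1}u(t_1+\tau t',x+\rho x')
$$
is a $\gamma$-solution for $t'<0$ and $x'\in B_4$. Its flux is $\bS/(s\omega(s))$, its datum is $G/s$, and $\tilde\omega=\omega(s\,\cdot)/\omega(s)$. In particular, $\tilde\omega(1)=1$.

If $C_\rho(X)\not\subset\cB_1(s)\cup\cB_2(s)$, then Proposition \ref{dens} applies to $\tilde u$. If $\rho=\rho_0$ and $X\notin\cB_2(s)$, then Lemma \ref{cacc} applies. In either case
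$$
|\mathcal A(s)\cap C_\rho(X)|\le N_1(\kappa^{-r-1}+\gamma^\beta)|C_\rho(X)| .
$$
Suppose that $\gamma^\beta\le\kappa^{-r-1}$ and $\mu:=3N_1\kappa^{-r-1}<1$. Lemma \ref{ink}, with $\mathcal E=\mathcal A(s)\setminus\cB_2(s)$ and $\mathcal F=\cB_1(s)\cup\cB_2(s)$, gives
$$
|\mathcal A(s)|\le N\kappa^{-r-1}|\cB_1(s)|+N|\cB_2(s)| .
$$
Multiply by $s^{q-1}$ and integrate over $(0,\infty)$. Since $q-r-1=-1/2$,
$$
\|Du\|_{q,R_1}^q\le N\kappa^{-1/2}\|Du\|_{q,R_2}^q+N(\kappa/\gamma)^q\big\|G+|u|/\rho_0\big\|_{q,R_2}^q .
$$
Fix $\kappa$ so large that $\mu<1$ and $N\kappa^{-1/2}\le4^{-q}$, and then fix $\gamma$.

For $\varepsilon\le R_2$, interpolation in $x$ gives
$$
\|u\|_{q,R_2}\le\varepsilon\|Du\|_{q,R_2}+N\varepsilon^{-d/2}\|u\|_{L_q(0,T;L_2(B_R))}.
$$
Taking $\varepsilon$ to be a small multiple of $\rho_0$, we arrive at \eqref{iter} with $\Phi(\rho)=\|Du\|_{q,\rho}$ and $\nu=1+d/2$.
\end{proof}

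\section{$L_q$-estimates}\label{s6}

In this section $\Omega$ is a bounded $C^1$ domain. The constants $N$ may also depend on $R_0$ and $\Omega$, but not on $T$.

\begin{proposition}\label{global}
Let $q\ge q_*$, and let $\gamma$ be as in Proposition \ref{local}. There is $\gamma_0=\gamma_0(d,m,\delta,\alpha,p,q)\in(0,\gamma]$ with the following property. Under Assumption \ref{bmo} $(\gamma_0)$, the estimate \eqref{est} holds whenever $A\in\fA$, $F,H\in L_q(\Omega_T)$, and $u\in\oV_q(\Omega_T)$ satisfies
$$
\partial_t^\alpha u=\Div\bS,\qquad\bS=aA(Du+H)-A(F).
$$
\end{proposition}

\begin{proof}
Where $|H|$ is at most a small multiple of $\gamma_0|Du|$ we use \eqref{A2}, and elsewhere we use \eqref{A1}. This shows that \eqref{struct} holds with $\gamma_0$ in place of $\gamma$ and $G=N(\delta,p,\gamma_0)(|F|+|H|)$. Thus Proposition \ref{local} applies in small interior balls.

Near a boundary point, after a rigid motion, $\Omega$ is given by $x_d>\psi(x')$ with $|D\psi|\le\gamma_0$. The map $\Theta(y)=(y',y_d+\psi(y'))$ has Jacobian one. In a half ball, $u\circ\Theta$ therefore solves the system with flux $(\bS\circ\Theta)(D\Theta)^{-\top}$. Extend $u\circ\Theta$ and the tangential part of the flux oddly in $y_d$. Extend $a\circ\Theta$, $G\circ\Theta$, and the normal part of the flux evenly. The system then holds in the full ball, since only the odd part of a test function contributes. On small balls the new coefficient has mean oscillation at most $N(d)\gamma_0$. By \eqref{A1} and \eqref{A2}, the extension is an $N(d,\delta,p)\gamma_0$-solution whose datum is a multiple of $G\circ\Theta$. For small $\gamma_0$, a finite covering gives
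\begin{equation}\label{cover}
\|Du\|_{L_q(\Omega_T)}\le N\|G\|_{L_q(\Omega_T)}+N\|u\|_{L_q(\Omega_T)} .
\end{equation}

It remains to estimate $u$. Let $g(s)=s^q/\varphi(s)$ for $s\le L$ and $g(s)=g(L)$ for $s>L$. Then $0\le sg'\le qg$. With $\Psi'(u)=g(|u|)u$ and $g=g(|u|)$, we have
$$
A(Du)\cdot D\Psi'(u)\ge g\varphi(|Du|),\qquad|D\Psi'(u)|\le(q+1)g|Du| .
$$
If $(q+1)\gamma_0\le\delta/2$, then Lemma \ref{energy} (b) and \eqref{A3} give $\int g\varphi(|Du|)\le N\int g\varphi(G)$. The Poincar\'e inequality in $\mathring W^1_1(\Omega)$ and \eqref{A3} give
$$
\int g\varphi(|u|)\le N\int g\,\omega(|u|)|u||Du|\le\frac12\int g\varphi(|u|)+N\int g\varphi(|Du|).
$$
Finally, comparing $|u|$ with $\lambda G$ for $\lambda\ge1$, we see that $g\varphi(G)\le\lambda^{-1}g\varphi(|u|)+\lambda^qG^q$. Hence $\int g\varphi(|u|)\le N\int G^q$. Letting $L\to\infty$ yields $\|u\|_{L_q}\le N\|G\|_{L_q}$, and \eqref{cover} finishes the proof.
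\end{proof}

Let $A_k\in\fA$ correspond to $\omega_k(s)=(\min\{\max\{s,1/k\},k\})^{p-2}$.

\begin{lemma}\label{approx}
Let $q$, $\gamma_0$, and $a$ be as in Proposition \ref{global}, and let $F,H$ be bounded. Let $u_k\in\oV_2(\Omega_T)$ solve
$$
\partial_t^\alpha u_k=\Div\big(aA_k(Du_k+H)-P(F)\big).
$$
Then $u_k\in\oV_q(\Omega_T)$. Moreover, $u_k$ converges in $\cV_p$ and in $L_q(0,T;L_2(\Omega))$ to a solution of \eqref{main} that satisfies \eqref{est}.
\end{lemma}

\begin{proof}
Proposition \ref{global} applies to $A(\xi)=c\xi$ and to the coefficients $1-\theta+\theta a$, $\theta\in[0,1]$. By Lemma \ref{solv} (a) and the method of continuity, the linear system $\partial_t^\alpha z=\Div(caDz-\ff)$ is solvable in $\oV_q$ for all $\ff\in L_q$. The function $A_k(\xi)-k^{p-2}\xi$ is bounded, so $u_k$ solves such a system with bounded $\ff$. Uniqueness in $\oV_2$ gives $u_k\in\oV_q$.

For large $k$ we can write $P(F)=A_k(F_k)$ with $|F_k|\le|F|+1/k$. Proposition \ref{global} then gives
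$$
\|Du_k\|_{L_q}\le N\big\||F|+|H|+1/k\big\|_{L_q}.
$$
Also
$$
|A_k(\xi)-P(\xi)|\le k^{1-p}+|\xi|^{p_1-1}1_{|\xi|>k}.
$$
Since $q>(p_1-1)p'$, it follows that $(A_k-P)(Du_k+H)\to0$ in $L_{p'}$. By Lemma \ref{stab}, $u_k$ converges in $\cV_p$ to a solution of \eqref{main}. Fatou's lemma gives \eqref{est}.

The product of $Du_k$ and its flux is bounded in $L_{q/p_1}$, and $q/p_1>1/\alpha$. By Lemma \ref{energy} (a), $u_k$ is therefore bounded in $L_\infty(0,T;L_2)$. The remaining convergence follows by interpolation.
\end{proof}

For the rest of the paper, $\cD(\xi,\eta)=(P(\xi)-P(\eta))\cdot(\xi-\eta)$ and $\ell=\max\{q+1,q_*\}$. By \eqref{mono}, $\cD(\xi,\eta)\ge N^{-1}|\xi|^p$ when $|\xi|\ge2|\eta|$. Hence, for all $\xi,\eta$ and $s>0$,
\begin{equation}\label{point}
|\xi|^p\le N\big(\cD(\xi,\eta)+|\eta|^p\big),\qquad|\xi|^p1_{|\xi|>s}\le N\big(\cD(\xi,\eta)+s^{p-\ell}|\eta|^\ell\big).
\end{equation}

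\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\gamma_0$ from Proposition \ref{global} with $\ell$ in place of $q$. Existence, uniqueness, and the case $q=p$ follow from Lemmas \ref{approx} and \ref{stab}, by approximation with bounded data.

Let $q>p$ and $W=|F|+|H|$. For $s>0$, let $u_s$ be the solution with data $(F,H)1_{W\le s}$. Put $\xi=Du+H$ and $\eta=Du_s+H1_{W\le s}$. By Lemma \ref{approx},
\begin{equation}\label{high}
\int|\eta|^\ell\le N\int_{\{W\le s\}}W^\ell .
\end{equation}
Lemma \ref{energy} (b) for $u-u_s$ reads
$$
\int\big(a(P(\xi)-P(\eta))-1_{W>s}P(F)\big)\cdot\big(\xi-\eta-1_{W>s}H\big)\le0 .
$$
Young's inequality and the first part of \eqref{point} turn this into
$$
\int\cD(\xi,\eta)\le N\int_{\{W>s\}}(W^p+|\eta|^p)\le N\int_{\{W>s\}}W^p+Ns^{p-\ell}\int|\eta|^\ell ,
$$
where we used $|\eta|^p\le s^p+s^{p-\ell}|\eta|^\ell$. By \eqref{high} and the second part of \eqref{point},
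$$
\int_{\{|\xi|>s\}}|\xi|^p\le N\int_{\{W>s\}}W^p+Ns^{p-\ell}\int_{\{W\le s\}}W^\ell .
$$
Multiply by $s^{q-p-1}$ and integrate over $(0,\infty)$. Since $p<q<\ell$, Fubini's theorem gives $\int|\xi|^q\le N\int W^q$. This proves \eqref{est}.
\end{proof}

\section{Interior estimates}\label{s7}

\begin{proof}[Proof of Theorem \ref{thm2} (i)]
After a translation, fix a ball $B_{R_*}\Subset\Omega$ with $R_*\le R_0$. Let $R_*/2\le R_1<R_2\le R_*$ and $R_3=(R_1+R_2)/2$. The letter $C$ denotes constants that may depend on $u$, $F$, $T$, and $R_*$, but not on $R_1,R_2$ or on the parameters $n,s,L$ below.

\emph{Step 1: approximation.}
Let $\bS=aP(Du)-P(F)$. Let $u_n$ and $\bS_n$ be space-time mollifications of $u$ and $\bS$ with kernels supported in $\{t>0\}$. In $(0,T)\times B_{R_*}$ they are smooth and bounded, as is $Du_n$, and $\partial_t^\alpha u_n=\Div\bS_n$.

For $s\ge0$ put $F_s=F1_{|F|\le s}$ and $v_{n,s}=u_n+z$, where $z\in\oV_p((0,T)\times B_{R_2})$ solves
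$$
\partial_t^\alpha z=\Div\big(aP(Dz+Du_n)-P(F_s)-\bS_n\big).
$$
Then $v_{n,s}$ solves \eqref{intro} with $F_s$ in place of $F$. By Lemma \ref{stab}, $\|v_{n,s}\|_{L_2}\le C$. Moreover, as $n\to\infty$, $v_{n,s}$ converges in $\cV_p$ to a solution $v_s$ of the same system with $v_s-u\in\oV_p$.

Let $z_k$ be the approximations of $z$ from Lemma \ref{approx}. For large $k$, the function $u_n+z_k$ is a $\gamma$-solution with $A=A_k$ and datum $|F_s|+1/k$. Apply Proposition \ref{local} with exponent $\ell$ and let $k\to\infty$. This gives
\begin{equation}\label{vns}
\|Dv_{n,s}\|_{\ell,R_1}\le N\|F_s\|_{L_\ell}+N(R_2-R_1)^{-1-d/2}\|v_{n,s}\|_{L_\ell(0,T;L_2(B_{R_3}))}.
\end{equation}
We claim that
\begin{equation}\label{zero}
\|v_{n,s}\|_{L_\ell(0,T;L_2(B_{R_3}))}\le\Lambda(1+\|F_s\|_{L_\ell}).
\end{equation}
Here $\Lambda$ denotes constants like $C$ that may also depend on $R_1,R_2$. If $p\le2$, they are of the form $C(R_2-R_1)^{-\nu}$.

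\emph{Step 2: proof of \eqref{zero} for $p\le2$.}
Let $Y_\rho(t)=\int_{B_\rho}|v_{n,s}|^2dx$. Use Lemma \ref{energy} (a) with quadratic $\Psi$ and a cutoff $\zeta^2$. Young's inequality and the bound $x^p\le1+x^2$ give, for $\rho<\rho'\le R_2$,
$$
Y_\rho\le NI^\alpha\Big(1+\int_{B_{R_2}}|F_s|^2dx+(\rho'-\rho)^{-2}Y_{\rho'}\Big).
$$
Iterate this $j$ times between $R_3$ and $R_2$, where $j\alpha\ge1$. We have $I^{j\alpha}Y_{R_2}\le C\|Y_{R_2}\|_{L_1}\le C$, and $I^\alpha$ is bounded in $L_{\ell/2}(0,T)$. Thus \eqref{zero} holds with $\Lambda=C(R_2-R_1)^{-j}$.

\emph{Step 3: proof of \eqref{zero} for $2<p\le2/(1-\alpha)$.}
We first bound $v=v_{n,0}$ by De Giorgi's method. For $k>0$ and $j\ge0$ put
\begin{gather*}
k_j=k(2-2^{-j}),\qquad\rho_j=R_3+2^{-j}(R_2-R_3),\\
X_j=\int_0^T\int_{B_{\rho_j}}|v|^p1_{|v|>k_j}.
\end{gather*}
Let $\zeta$ be a standard cutoff between $B_{\rho_{j+1}}$ and $B_{\rho_j}$. Set $\psi=(|v|-k_j)_+$ and $\Psi(v)=\psi^2/2$. Then
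$$
P(Dv)\cdot D\Psi'(v)=|Dv|^{p-2}\Big(\frac{\psi}{|v|}|Dv|^2+\frac{k_j}{|v|}|D\psi|^2\Big)\ge\max\Big\{\frac\psi{|v|}|Dv|^p,\,|D\psi|^p\Big\},
$$
while
$$
\zeta^{p-1}|Dv|^{p-1}\psi|D\zeta|\le\varepsilon\zeta^p\frac\psi{|v|}|Dv|^p+N(\varepsilon)|D\zeta|^p|v|^p1_{|v|>k_j}.
$$
Lemma \ref{energy} (c) with the cutoff $\zeta^p$ shows that $\phi=\zeta^{p/2}\psi$ satisfies
$$
\|\phi\|^2_{L_{2/(1-\alpha)}(0,T;L_2)}+\|D\phi\|^p_{L_p}\le\Lambda2^{jp}X_j .
$$
Since $p>2$, the Gagliardo--Nirenberg and H\"older inequalities give, for some $\theta=\theta(d,p)\in(0,1)$,
$$
\|\phi\|_{L_p}\le N\|D\phi\|_{L_p}^\theta\|\phi\|_{L_p(0,T;L_2)}^{1-\theta}.
$$
Also $|v|\le2^{j+2}\psi$ on $\{|v|>k_{j+1}\}$. Now we use $p\le2/(1-\alpha)$ and obtain
$$
X_{j+1}\le\Lambda^{j+1}X_j^{1+(1-\theta)(p/2-1)},
$$
with $\Lambda$ independent of $k$. Hence $X_j\to0$ if $X_0$ is small enough. Since $v_{n,0}$ converges in $L_p$, one large $k$ makes $X_0$ small for all $n$. Thus $|v_{n,0}|\le2k$ in $(0,T)\times B_{R_3}$.

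Next let $Y(t)=\frac12\int_{B_{R_2}}|v_{n,s}-v_{n,0}|^2dx$. By Lemma \ref{energy} (a), \eqref{mono}, and the Poincar\'e inequality,
$$
\partial_t^\alpha Y+C^{-1}Y^{p/2}\le N\int_{B_{R_2}}|F_s|^p\,dx .
$$
By Jensen's inequality, this remains true when $Y$ and the right-hand side are mollified in time. Multiply the mollified inequality by $Y^{(\ell-p)/2}$ and integrate over $(0,T)$. The first term is nonnegative by convexity, as in Lemma \ref{energy}. H\"older's inequality then gives $\|Y\|_{L_{\ell/2}}^{1/2}\le C\|F_s\|_{L_\ell}$. This proves \eqref{zero}.

\emph{Step 4: conclusion.}
Letting $n\to\infty$ in \eqref{vns} and \eqref{zero}, we get
$$
\|Dv_s\|^\ell_{\ell,R_1}\le\Lambda\Big(1+\int_{\{|F|\le s\}}|F|^\ell\Big).
$$
Put $\mathcal E_s=\{|F|>s\}\cap((0,T)\times B_{R_2})$. Lemma \ref{energy} (b) for $u-v_s$ gives
$$
\delta\int_0^T\int_{B_{R_2}}\cD(Du,Dv_s)\le\int_{\mathcal E_s}|F|^{p-1}|Du-Dv_s| .
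$$
By \eqref{mono} and \eqref{point}, $|Du-Dv_s|\le N\cD(Du,Dv_s)^{1/p}+N1_{p\le2}|Du|$. Young's inequality and \eqref{point} now yield
\begin{align*}
\int_0^T\int_{B_{R_1}}|Du|^p1_{|Du|>s}&\le N\int_{\mathcal E_s}\big(|F|^p+1_{p\le2}|F|^{p-1}|Du|\big)\\
&\quad+\Lambda s^{p-\ell}\Big(1+\int_{\{|F|\le s\}}|F|^\ell\Big).
\end{align*}
Multiply by $s^{q-p-1}$ and integrate over $(1,L)$. For $\lambda\ge1$ we have
$$
\min\{|F|,L\}^{q-p}|F|^{p-1}|Du|\le\lambda^{1-p}\min\{|Du|,L\}^{q-p}|Du|^p+\lambda|F|^q .
$$
Choosing $\lambda$ large, we see that the finite quantity
$$
\Phi(\rho)=\int_0^T\int_{B_\rho}\min\{|Du|,L\}^{q-p}|Du|^p
$$
satisfies $\Phi(R_1)\le\frac12\,1_{p\le2}\,\Phi(R_2)+\Lambda$. Hence $\Phi(R_*/2)$ is bounded independently of $L$. This is immediate if $p>2$, and it follows from \eqref{iter} if $p\le2$. It remains to let $L\to\infty$ and to cover $\Omega'$ by balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
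We may take $m=1$. The hypothesis means that $p>2$ and $\alpha/(p-2)<1/p$. Choose $\nu$ with
$$
\max\{1/q,\ \alpha/(p-2)\}<\nu<1/p .
$$
Then $(\nu+\alpha)p'<\nu p<1$. Let $c(t)=(t-T/2)^{-\nu}1_{t>T/2}$ and $g=c(t)x_1$. Then $g\in\cV_p(\Omega_T)$, and
$$
\partial_t^\alpha c=\frac{\Gamma(1-\nu)}{\Gamma(1-\nu-\alpha)}(t-T/2)^{-\nu-\alpha}1_{t>T/2}\in L_{p'}(0,T).
$$
With $\ff=\frac12(\partial_t^\alpha c)x_1^2e_1$, we have $\partial_t^\alpha g=\Div\ff$ and $\Div P(Dg)=0$. Theorem \ref{thm1} provides $z\in\oV_p(\Omega_T)$ such that
$$
\partial_t^\alpha z=\Div\big(P(Dz+Dg)-P(Dg)-\ff\big).
$$
Then $u=g+z$ solves $\partial_t^\alpha u=\Div P(Du)$.

By Lemma \ref{energy} (b) and \eqref{mono},
$$
\int_0^{T/2+\tau}\int_\Omega|Dz|^p\le N\int_0^{T/2+\tau}\int_\Omega|\ff|^{p'}\le N\tau^{1-(\nu+\alpha)p'}=o(\tau^{1-\nu p})
$$
as $\tau\to0$. On the other hand, $\int_{T/2}^{T/2+\tau}c^p\,dt\ge\tau^{1-\nu p}$. Thus, for any ball $B\subset\Omega$ and all small $\tau$,
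$$
\Big(\fint_{T/2}^{T/2+\tau}\fint_B|Du|^q\Big)^{1/q}\ge\Big(\fint_{T/2}^{T/2+\tau}\fint_B|Du|^p\Big)^{1/p}\ge\frac12\tau^{-\nu}.
$$
Since $\nu q>1$, the integral of $|Du|^q$ over $(T/2,T/2+\tau)\times B$ must be infinite.
\end{proof}

\appendix
\section{An embedding and a ``crawling of ink spots'' lemma}

Embeddings of the following type are studied in \cite{DK20,DK21}. We include a short proof of the case we need.

\begin{lemma}\label{embed}
Let $\sigma>d+2/\alpha$, and let $U\in\cV_\sigma((-4,0)\times B_4)$ satisfy $\partial_t^\alpha U=\Div\bS+f$. Then
$$
\|U\|_{L_\infty((-4,0)\times B_2)}\le N(d,m,\alpha,\sigma)\big\||DU|+|\bS|+|f|\big\|_{L_\sigma((-4,0)\times B_4)} .
$$
\end{lemma}

\begin{proof}
Assume that the last norm equals one. By \cite{HL}, $I^\alpha$ maps $L_\sigma$ into $C^{\alpha-1/\sigma}$. Comparing a function $\psi(t)$ with its average over $(t-\tau,t)$, we get
$$
\sup|\psi|\le\tau^{-1/\sigma}\|\psi\|_{L_\sigma}+N\tau^{\alpha-1/\sigma}\|\partial_t^\alpha\psi\|_{L_\sigma},\qquad0<\tau\le1 .
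$$
Fix $x\in B_2$, and let $U_j(t)$ be the spatial mollification of $U$ at scale $2^{-j}$, evaluated at $x$. Morrey's inequality and the equation give
$$
\|U_{j+1}-U_j\|_{L_\sigma}\le N2^{-j(1-d/\sigma)},\qquad\|\partial_t^\alpha U_j\|_{L_\sigma}\le N2^{j(1+d/\sigma)} .
$$
In particular, $|U_0|\le N$. With $\tau=2^{-2j/\alpha}$ we obtain $|U_{j+1}-U_j|\le N2^{-j(1-(d+2/\alpha)/\sigma)}$, and we sum over $j$.
\end{proof}

The last lemma is a variant, with bounded radii, of the Krylov--Safonov lemma \cite{KS} in the form used in \cite{DK19}.

\begin{lemma}\label{ink}
Let $\lambda,\rho_0>0$ and $\mu\in(0,1)$. For $X=(t,x)$ with $t<T$, set
$$
C_\rho(X)=\big\{(t',x'):t'<T,\ |t'-t|<\tfrac12(\lambda\rho^2)^{1/\alpha},\ |x'-x|<\rho\big\}.
$$
Let $\mathcal E\subset(-\infty,T)\times\bR^d$ and $\mathcal F$ be measurable. Suppose that for every $X\in\mathcal E$ the inequality
\begin{equation}\label{big}
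|\mathcal E\cap C_\rho(X)|\ge\mu|C_\rho(X)|
\end{equation}
fails for $\rho=\rho_0$, and that for $\rho<\rho_0$ it implies $C_\rho(X)\subset\mathcal F$. Then $|\mathcal E|\le N(d,\alpha)\mu|\mathcal F|$.
\end{lemma}

\begin{proof}
The sets $C_\rho(X)$ are the balls of a metric on $(-\infty,T)\times\bR^d$, and $|C_{5\rho}(X)|\le N(d,\alpha)|C_\rho(X)|$. By the Lebesgue differentiation theorem, for a.e. $X\in\mathcal E$ there is a largest $\rho\in\{5^{-j}\rho_0:j\ge1\}$ for which \eqref{big} holds. Then $C_\rho(X)\subset\mathcal F$, and \eqref{big} fails with $5\rho$ in place of $\rho$. Vitali's lemma selects disjoint cylinders $C_{\rho_i}(X_i)$ of this kind such that the $C_{5\rho_i}(X_i)$ cover almost all of $\mathcal E$. Therefore
$$
|\mathcal E|\le\mu\sum_i|C_{5\rho_i}(X_i)|\le N\mu|\mathcal F| .\qedhere
$$
\end{proof}

\end{document}
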